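\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{{\cal B}}
\newcommand{\LL}{{\cal L}}
\newcommand{\qed}{\hfill $\blacksquare$\bigskip}

\title{Sharp bounds for lower level-sets of convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that if the normalized convolution $1_A*1_B$ is at most $\tau$ on a proportion $\eps$ of a finite abelian group, then it is less than $\gamma=\sqrt\tau+\eta$ on a translate of a Bohr neighborhood of dimension $O(\eta^{-1}\log(2/\eps))$. This improves a theorem of Croot, and the threshold $\sqrt\tau$ is best possible. For $\tau=0$ the dimension is best possible up to a constant factor when $\eps\leq\gamma^{1+\lambda}$, for any fixed $\lambda>0$, and so is the exponent in the resulting arithmetic progressions in $\Z_N$. For $\tau=0$ and larger $\eps$ we obtain the smaller dimension $(\eps\gamma)^{-1/2}\log^{O(1)}(2/\eps\gamma)$; the power of $\gamma$ here is optimal if the two families conjecture of Cohn, Kleinberg, Szegedy and Umans is true. We also prove the first of Croot's three conjectures on level-sets and disprove the other two.
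\end{abstract}

\section{Introduction}

When a sumset $A+B$ misses a positive proportion of a finite abelian group $G$, many elements of $G$ have few representations as $a+b$, and one can ask how much structure the set of such elements must have. Croot \cite{croot} found that it contains a {\it whole} translate of a Bohr neighborhood, even though the set of popular sums need not \cite{ruzsa}. Our aim is to find the correct quantitative form of this fact.

First we fix notation. Throughout, $|G|=N$, logarithms are natural, and $\E$ denotes an average, taken over $G$ unless another set is indicated. We put
$$
f*g(x):=\E_a f(a)g(x-a),\qquad \hat f(\chi):=\E_x f(x)\chi(x),\qquad \langle f,g\rangle:=\E fg,
$$
and $L^q$ norms are normalized in the same way. (The convolution in \cite{croot} is $N$ times ours.) Given $A,B\subseteq G$, the {\it lower level-set} at height $\gamma$ is
$$
\LL(\gamma)\ :=\ \{x\in G\ :\ 1_A*1_B(x)<\gamma\};
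$$
when only one set $A$ is named, we take $B=A$.
\bigskip

\noindent {\bf Definition.} For $\Lambda\subseteq\hat G$ and $\rho>0$, the set
$$
\B(\Lambda,\rho)\ :=\ \{x\in G\ :\ |1-\chi(x)|\leq\rho\ \text{ for all }\chi\in\Lambda\}
$$
is called a Bohr neighborhood of {\it dimension} $|\Lambda|$ and {\it radius} $\rho$.
\bigskip

If $N$ is prime, a Bohr neighborhood of dimension at most $d$ and radius $\rho\leq1$ contains an arithmetic progression of length at least $\rho N^{1/d}/2\pi$ \cite[sec. 4.4]{taovu}.

Croot's theorem \cite[Theorem 4]{croot} says that if $|A|=\theta N$ and $\LL(\delta^3\theta^6/128)$ has at least $\eps N$ elements, then $\LL(\delta\theta^2)$ contains a translate of a Bohr neighborhood of
\begin{equation}\label{old}
\text{dimension at most }\ 2^{16}\delta^{-6}\theta^{-10}\eps^{-1}+1\quad\text{and radius}\quad \delta^3\theta^{4.5}\sqrt\eps/128.
\end{equation}
We know of no later improvement. The almost-periodicity method \cite{cs,cls,sanders,ss}, recently sharpened by Fei \cite{fei} and by Hosseini, Kelley and Lovett \cite{hkl}, can give dimensions polylogarithmic in $1/\theta$, but it controls a twofold convolution on average and not at every point.

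Our main result is the following.

\begin{theorem}\label{main}
Suppose that $A,B\subseteq G$, and that $1_A*1_B(x)\leq\tau$ for at least $\eps N$ elements $x$, where $\eps>0$. Suppose that $\gamma=\sqrt\tau+\eta\leq1$ with $\eta>0$, and put
$$
d\ :=\ 8\eta^{-1}\log(2/\eps).
$$
Then $\LL(\gamma)$ contains a translate of a Bohr neighborhood of dimension at most $d$ and radius $(\eta/\gamma d)^2/192$.
\end{theorem}

The densities of $A$ and $B$ play no part here. For comparison with (\ref{old}), take $\gamma=\delta\theta^2$ and $\tau=\gamma^2/4$:

\begin{corollary}\label{maincor}
Suppose that $|A|=\theta N$, that $0<\delta\theta^2\leq1$, and that $1_A*1_A(x)\leq\delta^2\theta^4/4$ for at least $\eps N$ elements $x$. Then $\LL(\delta\theta^2)$ contains a translate of a Bohr neighborhood of dimension at most
$$
d\ =\ 16\,\delta^{-1}\theta^{-2}\log(2/\eps)
$$
and radius $1/(768d^2)$. If $G=\Z_N$ with $N$ prime, it contains an arithmetic progression of length $\gg d^{-2}N^{1/d}$.
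\end{corollary}

The next two theorems show that both the square root and the dimension in Theorem \ref{main} are correct.

\begin{theorem}\label{threshold}
Fix $0<\gamma<\sqrt\tau<1$. There are sets $A\subseteq\F_2^n$ such that, as $n\to\infty$, we have $1_A*1_A(x)\leq\tau$ for all but $o(2^n)$ elements $x$, while $\LL(\gamma)$ contains no translate of a Bohr neighborhood of dimension $o(\sqrt n)$.
\end{theorem}

\begin{theorem}\label{sharp}
For every $\lambda>0$ there is $c>0$ with the following property. Suppose that $0<\theta\leq1/4$, $0<\gamma\leq c\theta^2$ and $0<\eps\leq\gamma^{1+\lambda}$. Then for every sufficiently large prime $N$ there is $A\subseteq\Z_N$ with $|A|=\lfloor\theta N\rfloor$ and $|A+A|\leq(1-\eps)N$, such that every arithmetic progression in $\LL(\gamma)$ has length less than $N^{\gamma/(c\log(1/\eps))}$.
\end{theorem}

\noindent {\bf Note:} In this range, then, the best exponent $c(\theta,\eps,\delta)$ in Croot's theorem on progressions has order exactly $\delta\theta^2/\log(1/\eps)$.
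\bigskip

The restriction on $\eps$ in Theorem \ref{sharp} cannot be relaxed to $\eps\leq\gamma^{1-\lambda}$, because a better bound takes over near $\eps=\gamma$:

\begin{theorem}\label{largeeps}
Suppose that $0<\eps,\gamma\leq1$, and that $A,B\subseteq G$ satisfy $|A+B|\leq(1-\eps)N$. Then $\LL(\gamma)$ contains a translate of a Bohr neighborhood of dimension
$$
O\big((\eps\gamma)^{-1/2}\log^5(2/\eps\gamma)\big),
$$
whose radius is a positive number depending only on $\eps$ and $\gamma$.
\end{theorem}

Our last results concern the three conjectures in \cite[sec. 2]{croot}, all for $N$ a large prime. Conjecture 1 asks for a set with $|A|>N/4$ and $|A+A|\leq0.99N$ such that all progressions in the complement of $A+A$ have length $N^{o(1)}$. The other two assume that $|A|/N$ and $1-|A+A|/N$ are at least $\exp(-(\log N)^{c})$, and concern $\LL(\exp(-(\log N)^{c}))$; here each $c$ stands for some constant in $(0,1)$. Conjecture 2 asserts that this level-set contains a progression of length $\exp((\log N)^{c})$. Conjecture 3 asserts that it differs in at most $|S|/100$ elements from a disjoint union $S$ of translates of a Bohr neighborhood of dimension at most $(\log N)^{c}$ and size at least $N\exp(-(\log N)^{c})$. One construction decides all three.

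\begin{theorem}\label{families}
There is an absolute constant $K$ such that the following holds for all large primes $N$. Let $2\leq M\leq(\log N)^3$ be an integer, and let $\cal F$ be a family of subsets of $\Z_N$, each of size at least $KM|{\cal F}|^{2/M}$. Then there is $A\subseteq\Z_N$ with $|A|>N/4$ and $|A+A|\leq0.96N$ such that
$$
|P\setminus\LL(M^{-K})|\ \geq\ |P|/40\qquad\text{for every }P\in{\cal F}.
$$
\end{theorem}

\begin{corollary}\label{conjectures}
Conjecture 1 of \cite{croot} is true, with progressions of length $O(\log N)$. Conjectures 2 and 3 are false for every choice of their constants.
\end{corollary}

Indeed, there are at most $N^2$ progressions of a given length. So Theorem \ref{families} gives a set $A$ for which
\begin{equation}\label{noap}
\LL(M^{-K})\ \text{ contains no progression of length }\lceil KMN^{4/M}\rceil,
\end{equation}
and $M=\lceil\log N\rceil$ settles Conjectures 1 and 2. For Conjecture 3 take $M=\lceil\log^2N\rceil$, and let $\cal F$ consist of all translates of Bohr neighborhoods of dimension at most $\log N$ and size at least $\sqrt N$; there are at most $N^{\log N+2}$ of these. Any disjoint union $S$ of them then has at least $|S|/40$ elements outside the level-set.

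In section \ref{future} we describe what remains open. Section \ref{aux} collects lemmas on Bohr neighborhoods, Riesz products, almost-periods and random arcs. Section \ref{key} contains the key lemma, and section \ref{proofs} the proofs of the theorems.

\section{Future directions}\label{future}

We have not determined the optimal dimension when $\eps$ is much larger than $\gamma$. For a small fixed $\eps$ and $\tau=0$, it is at most $\gamma^{-1/2+o(1)}$ by Theorem \ref{largeeps}. It is at least $\gamma^{-c}$ for an absolute $c>0$, by (\ref{noap}) with $M=\lfloor\gamma^{-1/K}\rfloor$.

Lowering the exponent $1/2$ runs into a well-known problem. The {\it two families conjecture} of Cohn, Kleinberg, Szegedy and Umans \cite{cksu} would imply that the exponent of matrix multiplication is 2. After a change of sign, it states that for arbitrarily large $M$ there are an abelian group $H$ of order $M^{2+o(1)}$ and sets $X_i,Y_i\subseteq H$, $1\leq i\leq M$, such that
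\begin{gather*}
|X_i+Y_i|=|X_i||Y_i|\geq M^{2-o(1)}\quad\text{for all } i,\\
(X_i+Y_k)\cap(X_j+Y_j)=\emptyset\quad\text{for all } i,j,k \text{ with } i\neq k.
\end{gather*}

\begin{proposition}\label{conditional}
Assume the two families conjecture. Then there are groups $G$ and sets $A,B\subseteq G$ with $|A+B|\leq(1-\eps)N$, where $\gamma\to0$ and $\eps=\gamma^{o(1)}$, such that every Bohr neighborhood with a translate in $\LL(\gamma)$ has dimension at least $\gamma^{-1/2+o(1)}$.
\end{proposition}

\noindent {\bf Question 1.} Can this lower bound be proved unconditionally?
\bigskip

We also make no claim that our radii are optimal.
\bigskip

\noindent {\bf Question 2.} Does Corollary \ref{maincor} hold with an absolute constant as the radius, and a dimension of the same order?

\section{Some auxiliary lemmas}\label{aux}

A {\it weight} is a function $w:G\to[0,\infty)$ with $\E w=1$; an example is $\mu_U:=(N/|U|)1_U$. A function $u$ is {\it $\eta$-uniform} if $|\hat u(\chi)|\leq\eta$ for all $\chi\in\hat G$. For such a $u$, Parseval's identity gives
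\begin{equation}\label{parseval}
|\langle f*g,u\rangle|\ \leq\ \eta\|f\|_2\|g\|_2.
\end{equation}

The first lemma is a form of Bourgain's regularity of Bohr neighborhoods \cite{bourgain}.

\begin{lemma}\label{regular}
Suppose that $|\Lambda|\leq d$, $d\geq1$, $\rho>0$ and $0<\zeta\leq1$, and put $\sigma=\zeta\rho/6d$. Then there is $r\in[\rho/2,\rho-\sigma]$ such that
$$
U=\B(\Lambda,r),\qquad T=\B(\Lambda,\sigma),\qquad V=\B(\Lambda,r+\sigma)
$$
satisfy $U+T\subseteq V$ and $|V|\leq e^\zeta|U|$.
\end{lemma}

We call $(U,T,V)$ a {\it $\zeta$-regular triple} inside $\B(\Lambda,\rho)$.
\bigskip

\noindent {\bf Proof of the lemma.} The part of the unit circle where $|1-z|\leq\rho$ is covered by 7 arcs of diameter at most $\rho/2$. Hence $|\B(\Lambda,\rho)|\leq7^d|\B(\Lambda,\rho/2)|\leq e^{2d}|\B(\Lambda,\rho/2)|$. Between the radii $\rho/2$ and $\rho$ there is room for $\lfloor3d/\zeta\rfloor\geq2d/\zeta$ steps of length $\sigma$, and one of them multiplies the size by at most $e^\zeta$. \qed

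The next lemma is the density increment of Roth and Meshulam \cite{meshulam}, carried out with Riesz products. It is close to a theorem of Lee \cite{lee}, which approximates $\mu_C$ by a mixture of Riesz products involving $O(\eta^{-2}\log(1/\eps))$ characters in all. We allow the weight on $C$ to change, and then a single product suffices.

\begin{lemma}\label{riesz}
Suppose that $w_0$ is a weight, that $\langle w_0,1_C\rangle\geq\eps>0$, and that $0<\eta\leq1$. Put $m=4\eta^{-1}\log(1/\eps)$. Then there are a set $\Lambda$ of at most $m$ characters, a weight $w=Pw_0$ with $0<P\leq3^m$, and a weight $\nu$ supported on $C\cap{\rm supp}(w_0)$, such that $w-\nu$ is $\eta$-uniform and
\begin{equation}\label{smooth}
P(x+t)\ \geq\ e^{-m\rho}P(x)\qquad\text{for all }x\in G,\ \rho>0,\ t\in\B(\Lambda,\rho).
\end{equation}
\end{lemma}

\noindent {\bf Proof of the lemma.} Start with $w=w_0$, and at each stage put $\nu=w1_C/\langle w,1_C\rangle$. If $w-\nu$ is not $\eta$-uniform, there is a function $u=\Re(\omega\chi)$, with $|\omega|=1$ and $\chi\in\hat G$, for which $\langle\nu,u\rangle>\langle w,u\rangle+\eta$. Replace $w$ by the weight proportional to $w(1+u/2)$. This multiplies $\langle w,1_C\rangle$ by
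$$
\frac{1+\langle\nu,u\rangle/2}{1+\langle w,u\rangle/2}\ \geq\ 1+\eta/3\ \geq\ e^{\eta/4}.
$$
Since $\langle w,1_C\rangle\leq1$, we stop after at most $m$ steps. Let $\Lambda$ be the set of characters used. Each factor $1+u/2$ lies in $[1/2,3/2]$, and changes by at most $\rho/2$ under translation by $t\in\B(\Lambda,\rho)$. This gives (\ref{smooth}), and also $\max P\leq3^m\min P\leq3^m$. \qed

The following two lemmas are needed only for Theorem \ref{largeeps}.

\begin{lemma}\label{local}
Suppose that $0<\eps,\eta,\zeta\leq1/2$, and that $U_0$ is a Bohr neighborhood of dimension at most $d$ and radius $\rho$. Then there is a Bohr neighborhood $W\subseteq U_0$ with the following property. Whenever $|C\cap(x_0+W)|\geq\eps|W|$, there are weights $w$ and $\nu$, supported on $x_0+W$ and $C\cap(x_0+W)$ respectively, and a Bohr neighborhood $W'\subseteq W$ of dimension at most $d+4\eta^{-1}\log(1/\eps)$, such that $w-\nu$ is $\eta$-uniform and
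$$
\E_x\min_{t\in W'}w(x+t)\ \geq\ 1-\zeta.
$$
The radius of $W'$ is bounded below in terms of $d,\rho,\eps,\eta,\zeta$.
\end{lemma}

\noindent {\bf Proof of the lemma.} With $m$ as in Lemma \ref{riesz}, let $(U,T,W)$ be a $(3^{-m}\zeta/2)$-regular triple inside $U_0$, and apply Lemma \ref{riesz} with $w_0=\mu_{x_0+W}$. Since $P\leq3^m$, the mass of $w$ outside $x_0+U$ is at most $\zeta/2$. Define $W'$ using the characters of $T$ together with $\Lambda$, and the smaller of $\zeta/2m$ and the radius of $T$. For $x\in x_0+U$ and $t\in W'$ we have $x+t\in x_0+W$, and so $w(x+t)\geq e^{-\zeta/2}w(x)$. \qed

Next comes a variant of the almost-periodicity of Croot and Sisask \cite{cs}, converted to Bohr neighborhoods in the manner of Sanders \cite{sanders} and Schoen and Sisask \cite{ss}. It matters that the cost is $\xi^{-1}$ and not $\xi^{-2}$. As in Bloom and Sisask \cite{bs}, the gain comes from using the variance of the samples.

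\begin{lemma}\label{periods}
Suppose that $0<\xi\leq1$ and $0<\kappa\leq1/2$. Let $U_0$ be a Bohr neighborhood of dimension at most $d$ and radius $\rho$, and let $D\neq\emptyset$ satisfy $|D+U_0|\leq\kappa^{-1}|D|$. Given $C\subseteq G$, put $g(z)=\E_{b\in D}1_C(z+b)$. Then there is a Bohr neighborhood $W'\subseteq U_0$ of dimension at most $d+O(\xi^{-1}\log^4(1/\kappa))$, with radius bounded below in terms of $d,\rho,\xi,\kappa$, such that for every $t\in W'$,
$$
|\{z\ :\ g(z)\geq\xi,\ g(z+t)=0\}|\ \leq\ \kappa N.
$$
\end{lemma}

\noindent {\bf Proof of the lemma.} Put $\ell=\lceil\log_2(1/\kappa)\rceil+1$, $q=2\ell$ and $k=\lceil K\xi^{-1}\ell^3\rceil$, where $K$ is a large constant. Put $h=\min(g/\xi,1)$, and for ${\bf b}\in G^k$ put
$$
h_{\bf b}(z)\ =\ \min\Big(\frac1{k\xi}\sum_{i=1}^k1_C(z+b_i),\ 1\Big).
$$
For $\bf b$ uniform in $D^k$ and $0<u\leq1$, the probability that $|h_{\bf b}(z)-h(z)|>u$ is at most $2\exp(-u^2k\xi/3)$. This is Bernstein's inequality if $g(z)\leq\xi$, and it follows by monotonicity from the case $g(z)=\xi$ otherwise. Hence $\E_{{\bf b}\in D^k}\|h_{\bf b}-h\|_q^q\leq(O(q/k\xi))^{q/2}$. So at least half of the tuples in $D^k$ are {\it good}, meaning that $\|h_{\bf b}-h\|_q\leq1/16\ell$.

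Take $W$ from Lemma \ref{local}, with parameters $\eps=\kappa^k/2$, $\eta=1/4$ and $\zeta=4^{-\ell-1}$. For good $\bf b$ and $s\in W$, the tuple ${\bf b}+(s,\dots,s)$ lies in $(D+W)^k$. By the pigeonhole principle there is a tuple $\bf a$ for which
$$
X\ =\ \{s\in W\ :\ {\bf a}-(s,\dots,s)\text{ is good}\}
$$
has at least $\eps|W|$ elements. For $s\in X$ we have $\|h_{\bf a}-h(\cdot+s)\|_q\leq1/16\ell$. Thus $\|h(\cdot+t)-h\|_q\leq1/8\ell$ for all $t\in X-X$.

Now take $w,\nu,W'$ from Lemma \ref{local}, applied to the set $X$ with $x_0=0$. The dimension increases by $O(k\ell)$, as required. Let $H$ be the convolution of $h$ with $\ell$ copies of $\nu$ and $\ell$ copies of $\nu(-\,\cdot)$. Then $\|H-h\|_q\leq1/8$, so $|H-h|\leq1/4$ off a set of density $4^{-\ell}$.

Fix $t\in W'$. We have $\|w(\cdot+t)-w\|_1\leq2\zeta$. If $|\hat\nu(\chi)|\geq1/2$, then $|\hat w(\chi)|\geq1/4$, and therefore $|1-\chi(t)|\leq8\zeta$. Consequently
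$$
\|H(\cdot+t)-H\|_2\ \leq\ \max_\chi|\hat\nu(\chi)|^{2\ell}|1-\chi(t)|\ \leq\ 2\cdot4^{-\ell},
$$
and $|H(z+t)-H(z)|<1/2$ off a set of density $16^{1-\ell}$. It follows that the $z$ with $h(z)=1$ and $h(z+t)=0$ have density at most $2\cdot4^{-\ell}+16^{1-\ell}\leq\kappa$. \qed

Finally we prepare the constructions in $\Z_N$, where $N$ is an odd prime. Write $\|\cdot\|$ for the distance to the nearest integer. A {\it random pair} $(\phi,\psi)$ consists of the maps
$$
\phi(x)=(rx+s)/N,\qquad\psi(x)=(rx+2s)/N
$$
from $\Z_N$ to $\R/\Z$, where $(r,s)$ is uniform in $\Z_N^2$. Note that $\phi(a)+\phi(b)=\psi(a+b)$. The values of $\phi$ are uniform on $N^{-1}\Z/\Z$ and pairwise independent, and the same is true of $\psi$. So, given independent random pairs, arcs $I_i$ and a set $P\subseteq\Z_N$,
\begin{equation}\label{variance}
|\{x\in P:\phi_i(x)\in I_i\text{ for all }i\}|\ \text{ has variance at most its mean,}
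\end{equation}
and likewise with $\psi_i$ in place of $\phi_i$.

\begin{lemma}\label{arcs}
Let $(\phi_k,\psi_k)$, $1\leq k\leq M$, be independent random pairs. Suppose that $2/N\leq\alpha\leq1/4$, and put $E_k=\{x:\|\psi_k(x)\|\leq\alpha\}$. Fix a non-empty $P\subseteq\Z_N$.
\begin{enumerate}
\item[(i)] Except with probability $(24\alpha^{-M-1}/|P|)^{M/2}$, some point of $P$ lies in at least $M/2$ of the sets $E_k$.
\item[(ii)] Except with probability $(48/\alpha|P|)^{M/2}$, the sets $E_k$ together cover a proportion at least $\min(1/2,1-e^{-\alpha M/2})$ of $P$.
\end{enumerate}
\end{lemma}

\noindent {\bf Proof of the lemma.} A point lies in $E_k$ with probability at least $3\alpha/2$. By (\ref{variance}) and Chebyshev's inequality, a fixed non-empty set $Q$ has $|Q\cap E_k|<\alpha|Q|$ with probability at most $6/\alpha|Q|$. Call this event a failure. We reveal the $E_k$ in turn, starting from $Q=P$. If every step fails with conditional probability at most $\beta$, then $M/2$ or more failures occur with probability at most $(4\beta)^{M/2}$.

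For (i), replace $Q$ by $Q\cap E_k$ at each step that does not fail. Then $|Q|\geq\alpha^M|P|$ throughout, so we may take $\beta=6\alpha^{-M-1}/|P|$. For (ii), replace $Q$ by $Q\setminus E_k$ at every step, and count no more failures once $|Q|\leq|P|/2$. Then we may take $\beta=12/\alpha|P|$. \qed

\section{The key lemma and its proof}\label{key}

The key lemma turns a Fourier approximation into a bound for the {\it maximum} of a convolution over a Bohr neighborhood.

\begin{lemma}\label{keylemma}
Suppose that $w$ and $\nu$ are weights, that $w-\nu$ is $\eta$-uniform, and that $1_A*1_B\leq\tau$ on the support of $\nu$. Let $(U,T,V)$ be a $\zeta$-regular triple, and put
$$
F(x)=\max_{t\in T}1_A*1_B(x+t),\qquad w_-(x)=\min_{s\in V+V}w(x+s).
$$
Then
$$
\langle F,w_-\rangle\ \leq\ e^\zeta\Big(\sqrt\tau+\eta\,\frac{\sqrt{|A+V|\,|B+V|}}{N}\Big).
$$
\end{lemma}

To see the idea, suppose that $V$ is a subgroup, and that $A$ and $B$ have density $\alpha$ on every coset. Then $1_A*1_B$ has average $\alpha^2$ on each coset, but may be as large as $\alpha$ at single points. Croot's key lemma \cite[Lemma 4]{croot} also bounds the pointwise values by a power of an average. We avoid losing a power of $\eta$ by applying (\ref{parseval}) to $1_A/\sqrt\alpha$ and $1_B/\sqrt\alpha$. These have $L^2$ norm 1, and their convolution has average $\alpha$. In general $\alpha$ is replaced by a local density, truncated from below.

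\subsection{Proof of Lemma \ref{keylemma}}

Put $\alpha=1_A*\mu_V$, $\beta=1_B*\mu_V$ and
$$
m(x)\ =\ \E_y\min(\alpha(y),\beta(x-y)).
$$
For $t\in T$ we have
$$
1_A*1_B(x+t)\ =\ \E_y\,\E_{s\in U}1_A(y+s)1_B(x-y+t-s).
$$
The inner average is at most $e^\zeta\alpha(y)$ because $U\subseteq V$, and at most $e^\zeta\beta(x-y)$ because $t-U\subseteq V$. Hence
\begin{equation}\label{Fm}
F\ \leq\ e^\zeta m.
\end{equation}

For a parameter $\lambda>0$, define $u=\max(\alpha,\lambda)^{-1/2}$, $v=\max(\beta,\lambda)^{-1/2}$ and
$$
f=1_A\cdot(u*\mu_V),\qquad g=1_B\cdot(v*\mu_V).
$$
By the Cauchy--Schwarz inequality and the symmetry of $V$,
$$
\|f\|_2^2\ \leq\ \langle1_A,u^2*\mu_V\rangle\ =\ \langle\alpha,u^2\rangle\ \leq\ |A+V|/N,
$$
and similarly for $g$. Also $f*g\leq\lambda^{-1}1_A*1_B$, so that $\langle f*g,\nu\rangle\leq\tau/\lambda$. Now (\ref{parseval}) gives
\begin{equation}\label{upper}
\langle f*g,w\rangle\ \leq\ \tau/\lambda+\eta\sqrt{|A+V|\,|B+V|}/N.
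\end{equation}

In the other direction,
\begin{align*}
\langle f*g,w\rangle\ &=\ \E_{y,z}\,u(y)v(z)\,\E_{s,s'\in V}1_A(y+s)1_B(z+s')w(y+z+s+s')\\
&\geq\ \E_{y,z}\,u(y)\alpha(y)\,v(z)\beta(z)\,w_-(y+z).
\end{align*}
The function $r\mapsto r\max(r,\lambda)^{-1/2}$ is increasing for $r\geq0$, and its square is $\min(r,r^2/\lambda)\geq r-\lambda/4$. Therefore
$$
u(y)\alpha(y)\,v(z)\beta(z)\ \geq\ \min(\alpha(y),\beta(z))-\lambda/4.
$$
As $\E w_-\leq1$, we obtain $\langle f*g,w\rangle\geq\langle m,w_-\rangle-\lambda/4$. Combine this with (\ref{Fm}) and (\ref{upper}). Since $\inf_{\lambda>0}(\lambda/4+\tau/\lambda)=\sqrt\tau$, the lemma follows.

\section{Proof of main theorems}\label{proofs}

\subsection{Proof of Theorem \ref{main}}

Apply Lemma \ref{riesz} to $C=\{x:1_A*1_B(x)\leq\tau\}$, with $w_0=1$ and with $\eta/2$ in place of $\eta$. We obtain $w,\nu,\Lambda$, with $|\Lambda|\leq m\leq d$. Put $\zeta=\eta/4\gamma$, and let $(U,T,V)$ be a $\zeta$-regular triple inside $\B(\Lambda,\zeta/2d)$. The radius of $T$ is $\zeta^2/12d^2=(\eta/\gamma d)^2/192$.

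Since $V+V\subseteq\B(\Lambda,\zeta/d)$, the bound (\ref{smooth}) gives $w_-\geq e^{-\zeta}w$. By Lemma \ref{keylemma},
$$
\langle F,w\rangle\ \leq\ e^{2\zeta}(\sqrt\tau+\eta/2)\ =\ e^{2\zeta}(1-2\zeta)\gamma\ <\ \gamma.
$$
So $F(x)<\gamma$ for some $x$, which says that $x+T\subseteq\LL(\gamma)$.

\subsection{Proof of Theorem \ref{threshold}}

We use the finite field form \cite{green} of Ruzsa's niveau sets \cite{ruzsa}. Fix $\theta$ with $\gamma<\theta<\sqrt\tau$, and let $A$ be a Hamming ball about 0 of density $\theta+o(1)$. Each standard basis vector $e_i$ satisfies $\|1_A(\cdot+e_i)-1_A\|_1=O(n^{-1/2})$. Every non-trivial character is $-1$ at some $e_i$, so every non-trivial Fourier coefficient of $1_A$ is $O(n^{-1/2})$. By Parseval's identity, $\|1_A*1_A-\theta^2\|_2=o(1)$, which proves the first claim.

A translate of a Bohr neighborhood of dimension $d$ contains an affine subspace of codimension at most $d$, and hence a point $x$ with at most $d$ non-zero coordinates. There $1_A*1_A(x)\geq\theta-o(1)-O(d/\sqrt n)$, which exceeds $\gamma$ if $d=o(\sqrt n)$.

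\subsection{Proof of Theorem \ref{sharp}}

The construction is modelled on the ``tribes'' function of Ben-Or and Linial \cite{bl}. Put
$$
\alpha=2200\gamma,\qquad c_1=\frac{\lambda}{44000(1+\lambda)},\qquad M=\lceil c_1\gamma^{-1}\log(1/\eps)\rceil,\qquad q=10M+1.
$$
We take $c$ small in terms of $\lambda$, so that $M$ is large, $q\leq\eps^{-3}$ and $\alpha\leq\theta/4$. All these parameters stay fixed as $N\to\infty$. For $j\in\Z_q$ put
$$
J_j\ =\ \{a\in\Z_N\ :\ \|a/N-j/q\|\leq3/8q\}.
$$
For each $x$ choose $m(x)\in\Z_q$ with $\|x/N-m(x)/q\|\leq1/2q$. For every $j$, there are at least $N/5q$ consecutive residues $a\in J_j$ with $x-a\in J_{m(x)-j}$.

We first choose a part of $A$ that handles all $x$ with $m(x)\neq0$. The set $R=\{M+1,\dots,9M\}\subseteq\Z_q$ splits into $4M$ classes $\{j,-j\}$. Form $Y_+$ by picking one element of each class at random, and form $Y_-\subseteq Y_+$ by keeping each element with probability $\theta$. With probability at least $1/2$ we have $|Y_-|\leq8M\theta$.

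Fix $m\neq0$. The set $R$ contains at least $3M-1$ disjoint pairs $\{j,m-j\}$ of distinct elements. Each pair meets two classes, and each class meets at most two pairs, so we can select $M$ pairs that meet $2M$ different classes. These pairs lie in $Y_-$ independently, each with probability $\theta^2/4$. By Chernoff's inequality, at least $M\theta^2/8$ of them do, except with probability $\exp(-M\theta^2/32)$. This is less than $1/2q$, since $M\theta^2\geq c_1c^{-1}\log(1/\eps)$. We may therefore fix $Y_-$ and $Y_+$ so that $|Y_-|\leq8M\theta$, and so that every $A\supseteq\bigcup_{j\in Y_-}J_j$ satisfies
\begin{equation}\label{offzero}
1_A*1_A(x)\ \geq\ \frac{M\theta^2}{8}\cdot\frac1{5q}\ \geq\ \frac{\theta^2}{440}\ \geq\ \gamma\qquad\text{whenever }m(x)\neq0.
\end{equation}

Next take $\phi_k,\psi_k,E_k$ as in Lemma \ref{arcs}, and put
$$
A_k=\{a\in J_k\cup J_{-k}:\|\phi_k(a)\|\leq\alpha\},\qquad A_\pm=\bigcup_{j\in Y_\pm}J_j\ \cup\ \bigcup_{k=1}^MA_k.
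$$
Cut $\Z_N$ into $20q$ nearly equal intervals, and $\R/\Z$ into $\lceil2/\alpha\rceil$ equal arcs. By (\ref{variance}) and Lemma \ref{arcs}(i), the following all hold with probability $1-o(1)$:
\begin{enumerate}
\item[(a)] $|A_1|+\dots+|A_M|\leq\alpha N$.
\item[(b)] For each $k$, each interval and each arc, at least $\alpha N/100q$ points $a$ of the interval have $\phi_k(a)$ in the arc.
\item[(c)] At least $(1-o(1))(1-4\alpha)^MN/2q$ points $x$ satisfy $\|x/N\|<1/4q$ and $\|\psi_k(x)\|>2\alpha$ for all $k$.
\item[(d)] Every progression of length $\lceil N^{6/M}\rceil$ has a point lying in at least $M/2$ of the sets $E_k$.
\end{enumerate}
Fix such maps. Then $|A_-|\leq(0.6\theta+\alpha+o(1))N$ and $|A_+|>N/4$, so we can choose $A$ with $A_-\subseteq A\subseteq A_+$ and $|A|=\lfloor\theta N\rfloor$.

Suppose that $x=a+b$ with $a,b\in A$ and $\|x/N\|<1/4q$. Then $a\in J_j$ and $b\in J_{-j}$ for some $j$. Since $Y_+\subseteq R=-R$ and $Y_+\cap(-Y_+)=\emptyset$, both $a$ and $b$ lie in the same $A_k$, and so $\|\psi_k(x)\|\leq2\alpha$. Thus the points in (c) lie outside $A+A$. There are at least $\eps N$ of them for small $c$, because
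$$
(1-4\alpha)^M\geq e^{-5\alpha M}\geq\eps^{\lambda/(2+2\lambda)}\qquad\text{and}\qquad 2q\leq\eps^{-1/(1+\lambda)}\log(1/\eps).
$$

Finally, let $x$ be a point given by (d). If $m(x)\neq0$, then $x\notin\LL(\gamma)$ by (\ref{offzero}). Suppose that $m(x)=0$, and consider a $k$ with $x\in E_k$. The conditions $\|\phi_k(a)\|\leq\alpha$ and $\|\psi_k(x)-\phi_k(a)\|\leq\alpha$ both hold when $\phi_k(a)$ lies in a certain arc of length $\alpha$. By (b), at least $\alpha N/100q$ elements $a\in J_k$ have $a\in A_k$ and $x-a\in A_k$. Summing over $k$ gives
$$
1_A*1_A(x)\ \geq\ \frac M2\cdot\frac{\alpha}{100q}\ \geq\ \gamma.
$$
So $\LL(\gamma)$ contains no progression of length $\lceil N^{6/M}\rceil$, and the theorem follows if $c\leq c_1/6$.

\subsection{Proof of Theorem \ref{largeeps}}

Put $C=G\setminus(A+B)$ and
$$
p=\sqrt{\eps\gamma},\qquad L=\log(2/\eps\gamma),\qquad\kappa=c_0p^4,
$$
where $c_0$ is a small absolute constant. The proof has two stages. The first confines the representations of a suitable point to a proportion $O(p/\eps)$ of the group. The second applies the key lemma there, and gains a further factor $p$.

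We construct functions $\Phi_j:G\to[0,1]$ and Bohr neighborhoods $Q_j$ such that
\begin{equation}\label{invariant}
|\Phi_j(z+t)-\Phi_j(z)|\leq j\kappa\quad(z\in G,\ t\in Q_j),\qquad\langle1_A,1-\Phi_j\rangle\leq j\kappa.
\end{equation}
Start with $\Phi_0=1$ and $Q_0=G$. Each step will lower $\E\Phi_j$ by $\gg p/L$, so inductively $j\ll L/p$. Since $Lp\ll1$, choosing $c_0$ small makes $(j+1)\kappa$ at most any desired constant multiple of both $p/L$ and $\gamma$.

Given $\Phi_j$ and $Q_j$, take a 1-regular triple $(U,T,V)$ inside $Q_j$, and put
$$
B_y=B\cap(y+U),\qquad Y=\{y:|B_y|\geq\kappa|U|\}.
$$
We stop if
\begin{equation}\label{stop}
\E_z\Phi_j(z)1_C(z+y)\ \leq\ p\qquad\text{for every }y\in Y.
\end{equation}
Otherwise choose $y\in Y$ violating this, and put $g(z)=\E_{b\in B_y}1_C(z+b)$. Then $g$ vanishes on $A$, and $\langle\Phi_j,g\rangle\geq p-j\kappa\geq p/2$ by (\ref{invariant}). We have
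$$
g\ \leq\ p/4+\sum_\xi2\xi\,1_{\{g\geq\xi\}},
$$
where $\xi$ runs over the $O(L)$ powers of 2 in $(p/8,1]$. So for one such $\xi$, the set $Z=\{z:g(z)\geq\xi\}$ satisfies $\langle\Phi_j,1_Z\rangle\gg p/\xi L$.

Since $|B_y+T|\leq|V|\leq3\kappa^{-1}|B_y|$, Lemma \ref{periods} applies with $\kappa/3$ in place of $\kappa$. It gives a Bohr neighborhood inside $T$, with $O(\xi^{-1}L^4)$ additional characters, all of whose elements $t$ satisfy $|(Z+t)\cap A|\leq\kappa N$. Inside it take a $(\kappa/2)$-regular triple $(U',T',V')$, and set
$$
\Phi_{j+1}=\Phi_j\cdot(1-1_Z*\mu_{U'}),\qquad Q_{j+1}=T'.
$$
The function $1_Z*\mu_{U'}$ changes by at most $\kappa$ under translation by an element of $T'$, and $\langle1_A,1_Z*\mu_{U'}\rangle\leq\kappa$. So (\ref{invariant}) holds for $j+1$. Moreover
$$
\E\Phi_j-\E\Phi_{j+1}\ =\ \langle\Phi_j*\mu_{U'},1_Z\rangle\ \geq\ \langle\Phi_j,1_Z\rangle-j\kappa\ \gg\ p/\xi L.
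$$
The increase in dimension is therefore at most $O(L^5/p)$ times the decrease in $\E\Phi_j$. Hence we reach (\ref{stop}) after $O(L/p)$ steps, with $Q_j$ of dimension $O(L^5/p)$.

For the second stage, write $\Phi=\Phi_j$, and keep the final $U,T,V,Y$. Let $U_0$ have the characters of $T$ and a third of its radius. Take $W\subseteq U_0$ from Lemma \ref{local}, with parameters $\eps/2$, $\eta=p/500$ and $\zeta=1/2$. Then $W+W+W\subseteq T$. By (\ref{stop}) and (\ref{invariant}),
$$
\langle\Phi*1_Y,\ 1_C*\mu_W\rangle\ \leq\ p+j\kappa\ \leq\ 2p.
$$
The points where $1_C*\mu_W\geq\eps/2$ contribute at least $\eps/2$ to the mean of $1_C*\mu_W$. So there is $x_0$ with
$$
1_C*\mu_W(x_0)\geq\eps/2,\qquad\Phi*1_Y(x_0)\leq4p/\eps.
$$
Take $w,\nu,W'$ from Lemma \ref{local} for this $x_0$, and a 1-regular triple $(U_1,T_1,V_1)$ with $V_1+V_1\subseteq W'$. The function $w_-(x)=\min_{s\in V_1+V_1}w(x+s)$ is supported on $x_0+W$, and $\E w_-\geq1/2$.

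Let $A'=\{a\in A:\Phi(a)\geq1/2\}$, so that $|A\setminus A'|\leq2j\kappa N$. Put
$$
A_y=A'\cap(x_0-y+U+W+W),\qquad Y'=\{y\in Y:A_y\neq\emptyset\}.
$$
For $y\in Y'$ we have $\Phi(x_0-y)\geq1/4$ by (\ref{invariant}), and hence $|Y'|\leq16pN/\eps$. For $x\in x_0+W+W$, each representation $x=a+b$ with $a\in A'$, $b\in B$ has $(a,b)\in A_y\times B_y$ for exactly $|U|$ values of $y$. Thus
$$
1_{A'}*1_B(x)\ =\ \frac{N}{|U|}\,\E_y\,1_{A_y}*1_{B_y}(x),
$$
and the $y\notin Y$ contribute at most $\kappa$. Let $F(x)$ and $F_y(x)$ be the maxima over $x+T_1$ of $1_A*1_B$ and of $1_{A_y}*1_{B_y}$. It follows that
\begin{equation}\label{split}
F(x)\ \leq\ (2j+1)\kappa+\frac{N}{|U|}\,\E_y1_{Y'}(y)F_y(x)\qquad(x\in x_0+W).
\end{equation}

Each of $A_y+V_1$ and $B_y+V_1$ lies in a translate of $V$, and $1_{A_y}*1_{B_y}$ vanishes on $C$. Lemma \ref{keylemma} with $\tau=0$ therefore gives $\langle F_y,w_-\rangle\leq e^2\eta|U|/N$. Averaging (\ref{split}) against $w_-/\E w_-$, we find an $x$ with
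$$
F(x)\ \leq\ (2j+1)\kappa+32e^2\eta p/\eps\ \leq\ (2j+1)\kappa+\gamma/2\ <\ \gamma.
$$
So $x+T_1\subseteq\LL(\gamma)$, and $T_1$ has dimension $O(L^5/p)$. The number of steps, and all parameters used in them, are controlled by $\eps$ and $\gamma$. Hence the radius of $T_1$ is bounded below in terms of these two numbers.

\subsection{Proof of Theorem \ref{families}}

We again use tribes, but now keep them apart by a system of set pairs like those of Bollob\'as \cite{bollobas}. Put $n=\lceil K_1\log M\rceil$ for a large constant $K_1$. Choose $S_1,\dots,S_M\subseteq\{1,\dots,n\}$ at random, and let $S_{-k}$ be the complement of $S_k$. By Chernoff's inequality we can fix these sets so that $|S_k\cap S_l|\geq n/8$ unless $l=-k$.

Put $\alpha=1/16M$ and take $\phi_k,\psi_k,E_k$ as in Lemma \ref{arcs}. Take further independent random pairs $(\phi'_u,\psi'_u)$ for $1\leq u\leq n$. Let $D=\{0,\dots,\lfloor0.6N\rfloor\}$, and for $1\leq|k|\leq M$ define
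$$
A_k\ =\ \{a\in D\ :\ \|\phi_{|k|}(a)\|\leq\alpha,\ \text{ and }\|\phi'_u(a)\|\leq1/8\text{ for all }u\in S_k\}.
$$
Let $A$ be the union of these sets with $A_0=\{0,\dots,\lfloor N/4\rfloor\}$. Then $|A|>N/4$.

We have $A_0+A\subseteq[0,0.85N]$. For non-zero $k,l$, an element $x$ of $A_k+A_l$ satisfies $\|\psi'_u(x)\|\leq1/4$ for all $u\in S_k\cap S_l$; if $l=-k$, it satisfies $\|\psi_{|k|}(x)\|\leq2\alpha$. So each $x\in(0.85N,N)$ belongs to $A+A$ with probability at most
$$
4M^2(2/3)^{n/8}+M(4\alpha+1/N)\ \leq\ 1/3.
$$
By Markov's inequality, with probability at least $1/2$ no more than two thirds of these $x$ do so, and then $|A+A|\leq0.96N$.

Since $1-e^{-1/32}>1/40$, Lemma \ref{arcs}(ii) shows that $\bigcup_kE_k$ covers at least $1/40$ of every $P\in{\cal F}$, except with probability $(768/K)^{M/2}$. This is at most $1/10$ for large $K$.

It remains to show that, with probability $1-o(1)$, we have $1_A*1_A\geq M^{-K}$ on every $E_k$. Consider the points
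$$
(a,\ \phi_k(a),\ \phi_1'(a),\dots,\phi_n'(a)),\qquad a\in\Z_N.
$$
Cut the range of the first coordinate into 30 nearly equal intervals, that of the second into $32M$ equal arcs, and each of the others into 8 equal arcs. This gives $M^{O(1)}$ boxes. By (\ref{variance}), with probability $1-o(1)$ every box contains at least $M^{-K}N$ of the points, for every $k$.

Now let $x\in E_k$. The conditions $a\in A_k$ and $x-a\in A_{-k}$ hold as soon as $a$ lies in a certain interval of at least $N/10$ residues, $\phi_k(a)$ lies in a certain arc of length $\alpha$, and each $\phi_u'(a)$ lies in a certain arc of length $1/4$. Here we use that each $u$ belongs to just one of $S_k$ and $S_{-k}$. This region contains a whole box, so $1_A*1_A(x)\geq M^{-K}$. All three requirements hold together with positive probability, and the theorem is proved.

\subsection{Proof of Proposition \ref{conditional}}

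The conditions in the conjecture force the $X_i$ to be pairwise disjoint, and likewise the $Y_i$. Put $\sigma=\min_i|X_i+Y_i|/|H|=M^{-o(1)}$. Let $C$ be the set of $h\in H$ lying in at least $\sigma M/2$ of the sets $X_i+Y_i$. Then $|C|\geq\sigma|H|/2$, and $C\neq H$ since $C$ misses $X_1+Y_2$.

Choose $r$ with $2M\leq2^r<4M$. Let $Q=(\F_2^r)^M$, and let $Q_i$ be the subgroup on which the $i$th block vanishes. In $G=\Z_3\times H\times Q$ take
\begin{align*}
A&=\bigcup_i(\{0\}\times X_i\times Q_i)\ \cup\ (\{1\}\times\{0\}\times Q)\ \cup\ (\{2\}\times H\times Q),\\
B&=\bigcup_i(\{0\}\times Y_i\times Q_i)\ \cup\ (\{2\}\times(H\setminus C)\times Q).
\end{align*}
The points $(0,h,z)$ with $h\in C$ and $z\notin\bigcup_iQ_i$ lie outside $A+B$, so we may take $\eps=\sigma/12$. Put $\gamma=\sigma/(48|H|)=M^{-2+o(1)}$.

Outside $\{0\}\times C\times Q$ we have $1_A*1_B\geq1/(12|H|)$. To see this at points with first coordinate $0$, $1$ and $2$, count the sums whose first coordinates are $1+2$, $2+2$ and $2+0$, respectively.

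Now suppose that a translate of a Bohr neighborhood of dimension at most $\sigma M/4$ contains $(0,h,z)$, where $h\in C$. Then it contains a point $(0,h,z')$ such that $z'$ has at most $\sigma M/4$ non-zero blocks. At least $\sigma M/4$ indices $i$ satisfy both $h\in X_i+Y_i$ and $z'\in Q_i$, and each contributes $2^{-r}/(3|H|)$ to $1_A*1_B(0,h,z')$. The total is at least $\gamma$. So a Bohr neighborhood with a translate in $\LL(\gamma)$ has dimension greater than $\sigma M/4=\gamma^{-1/2+o(1)}$.

\end{document}
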